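\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\weak}{\overset{*}{\rightharpoonup}}

\title[Absolutely continuous anomalous dissipation]
{A short proof of absolutely continuous anomalous dissipation in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

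\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Johansson and Sorella on anomalous dissipation for the $4d$ Navier--Stokes equations with time-independent forces, and of its counterpart for a scalar advected by a $3d$ autonomous field. The velocity is an explicit sum of shears, and the viscous analysis is one energy estimate against one explicit approximate solution. The argument gives strong $L^2$ convergence along a sequence of viscosities, so the small errors in the original statements disappear: the anomalous dissipation measure equals the Duchon--Robert distribution of the limit, and its projection in time has a smooth density.
\end{abstract}

\maketitle

\section{Introduction}

Consider the forced Navier--Stokes equations on $[0,1]\times\T^4$, where $\T^d=\R^d/\Z^d$:
\begin{equation}\label{NS}\tag{NS}
\partial_t v_\nu+v_\nu\cdot\nabla v_\nu+\nabla p_\nu=\nu\Delta v_\nu+F_\nu,
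\qquad \diver v_\nu=0,\qquad v_\nu(0)=v_{\ini,\nu}.
\end{equation}
Pressures are normalized to have zero mean, and $\nu=0$ gives the forced Euler equations. A family of solutions exhibits \emph{anomalous dissipation} if
\begin{equation}\label{AD}
\limsup_{\nu\to0}\ \nu\int_0^1\!\int_{\T^4}|\nabla v_\nu|^2>0.
\end{equation}
We are concerned with how this dissipation is distributed in time, and with whether it can be read off from the inviscid limit. The latter question involves the Duchon--Robert distribution $\D[v_\nu]$ of \cite{DR00}, defined for $\nu\ge0$ by
\begin{equation}\label{DR}
\partial_t\frac{|v_\nu|^2}{2}+\diver\Big(v_\nu\Big(\frac{|v_\nu|^2}{2}+p_\nu\Big)\Big)
+\D[v_\nu]+\nu|\nabla v_\nu|^2=F_\nu\cdot v_\nu+\frac\nu2\Delta|v_\nu|^2 .
\end{equation}
Smooth solutions are suitable Leray--Hopf solutions with $\D[v_\nu]=0$. We therefore need only the following special case of the definitions in \cite{JS23}.

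\begin{definition}
A bounded distributional solution $v_0$ of the Euler equations, with datum $v_\ini$ and force $F_0$, is a \emph{weak physical solution} if it is the distributional limit, along a sequence $\nu\to0$, of smooth solutions of \eqref{NS} with $v_{\ini,\nu}\to v_\ini$ in $L^2$ and $F_\nu\to F_0$ in $L^1_tL^2_x$. A weak* limit $\mu$ of $\nu|\nabla v_\nu|^2$ along such a sequence is an \emph{anomalous dissipation measure}. Its push-forward under the projection onto the time variable is denoted by $\mu_T$.
\end{definition}

Bru\`e and De Lellis \cite{BDL23} obtained anomalous dissipation on $\T^3$ with forces bounded in $C^\alpha$; see \cite{BCCDS} for an Onsager critical version. In these examples the forces depend on time and the energy of the limit drops at a single instant. Questions 2.2 and 2.3 of \cite{BDL23} ask whether these two features can be avoided. Johansson and Sorella answered both in dimension four \cite[Theorem A]{JS23}. We prove their theorem in the following sharper form.

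\begin{maintheorem}\label{thmA}
There exist time-independent forces $\{F_\nu\}_{\nu\ge0}$, smooth divergence-free data $\{v_{\ini,\nu}\}_{\nu>0}$, a divergence-free $v_\ini$ with $\|v_\ini\|_{L^2(\T^4)}=1$, and a sequence $\nu_q\downarrow0$, with the following properties.
\begin{enumerate}
\item For every $\alpha\in[0,1)$ the forces and data belong to $C^\alpha(\T^4;\R^4)$, and $F_\nu\to F_0$, $v_{\ini,\nu}\to v_\ini$ in $C^\alpha$ as $\nu\to0$.
\item For each $\nu>0$, \eqref{NS} has a unique smooth solution, and $\sup_\nu\|v_\nu\|_{L^\infty}<\infty$. As $\nu\to0$ we have $(v_\nu,p_\nu)\weak(v_0,p_0)$ in $L^\infty((0,1)\times\T^4)$, where $v_0$ is a weak physical solution with datum $v_\ini$ and force $F_0$. Moreover $v_{\nu_q}\to v_0$ in $C([0,1];L^2)$.
\item The energy $e(t)=\frac12\int_{\T^4}|v_0(t)|^2$ is smooth and non-increasing on $[0,1]$, with $e(0)-e(1)>1/4$, and $\int_{\T^4}F_0\cdot v_0(t)=0$ for every $t$.
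\item Anomalous dissipation \eqref{AD} holds, and $\nu_q|\nabla v_{\nu_q}|^2\weak\mu$ as measures on $(0,1)\times\T^4$, where
\[
\mu=\D[v_0],\qquad \mu_T=-e'(t)\,dt,\qquad \|\mu\|_{TV}>1/4 .
\]
\end{enumerate}
\end{maintheorem}

\begin{remark}
In \cite{JS23} the example depends on $\alpha$ and on a tolerance $\beta\in(0,1/4)$. The conclusions there are that $\|\mu-\D[v_0]\|_{H^{-1}}\le\beta$ and that the singular part of $\mu_T$ has mass at most $\beta$. Here both quantities vanish, so one example serves for all $\alpha$ and $\beta$. Strong convergence and the identity $\mu=\D[v_0]$ are left open in \cite{JS23}. As in that paper, the dissipation is obtained along a sequence of viscosities.
\end{remark}

Two later results in dimension three are close to Theorem \ref{thmA}. Cheskidov \cite{C23} obtained absolutely continuous dissipation with time-dependent forces, along a sequence that does not converge strongly. Johansson and Sorella \cite{JS24} obtained time-independent forces, weak* convergence and a Lipschitz energy profile, through a stochastic analysis of a planar autonomous flow. They also proved a general bound on the dissipation rate for autonomous fields, which is proposed in \cite{JS23} as a way to remove the singular part of $\mu_T$. Neither result includes all the conclusions of \cite[Theorem A]{JS23}, and we use neither.

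As in \cite{JS23}, and in \cite{JY21,BDL23} one dimension lower, the last component of $v_\nu$ will be a passive scalar. This leads to the equation
\begin{equation}\label{ADV}\tag{ADV-DIFF}
\partial_t\theta_\kappa+u\cdot\nabla\theta_\kappa=\kappa\Delta\theta_\kappa
\quad\text{on }(0,1)\times\T^3,\qquad \theta_\kappa(0)=\theta_\ini .
\end{equation}
For time-dependent fields, anomalous dissipation of scalars has been proved with alternating shears in \cite{DEIJ22,CCS23,EL24,LLT26} and by homogenization in \cite{AV25}, among other works. Write $\D_T[\theta]=-\frac12\frac{d}{dt}\|\theta(t)\|_{L^2}^2$. Our second statement contains \cite[Theorem B]{JS23}, again with no error terms.

\begin{maintheorem}\label{thmB}
There exist an autonomous divergence-free field $u\in\bigcap_{\alpha<1}C^\alpha(\T^3;\R^3)$, a mean-zero $\theta_\ini\in C^\infty(\T^3)$ with $\|\theta_\ini\|_{L^2}=1$, and a sequence $\kappa_q\downarrow0$, with the following properties. For $\kappa=0$, \eqref{ADV} has a unique bounded solution $\theta_0$. We have $\theta_\kappa\weak\theta_0$ in $L^\infty$ as $\kappa\to0$, and $\theta_{\kappa_q}\to\theta_0$ in $C([0,1];L^2)$. The function $\|\theta_0(t)\|_{L^2}^2$ is smooth and non-increasing on $[0,1]$, $\D_T[\theta_{\kappa_q}]\weak\D_T[\theta_0]$ as measures, and
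\[
\lim_{q\to\infty}\kappa_q\int_0^1\!\int_{\T^3}|\nabla\theta_{\kappa_q}|^2
=\int_0^1\D_T[\theta_0]\,dt\ge\frac38 .
\]
\end{maintheorem}

Several ideas come from earlier work. Turning time into a space variable $z$ and sending a pulse through a stationary profile is the device of \cite{JS23}, inspired by \cite{A78}. Alternating square-wave shears at widely separated scales appear in \cite{CCS23}, which builds on \cite{D03}. Comparing the scalar first with pure transport and then with pure diffusion is done in \cite{CCS23,JS23,C23}.

The proof in \cite{JS23} imports the chessboard flow of \cite{CCS23}, cuts the pulse into thin slices, follows each slice using Gaussian tail bounds, and estimates the interactions between slices. Three observations replace all of these steps.
\begin{itemize}
\item The shape of the transported profile is not needed. It is enough that the profile nearly changes sign under a short translation, and this property passes from each shear to the next by the triangle inequality.
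\item The profile differs from its weak limit by a function that is small in $H^{-1}$, simply because the remaining velocity is small. Diffusion removes exactly this difference, which gives strong convergence.
\item If the switch from transport to diffusion is made at a fixed \emph{height}, one formula approximates the whole solution at all times. Making every other shear slow turns the velocity above that height into a negligible error.
\end{itemize}
Apart from classical facts on linear parabolic equations, no outside result is used.

\subsection*{Plan of the paper}
Section \ref{s:not} fixes notation. Section \ref{s:con} defines the field, the datum and the forces, and Section \ref{s:pre} contains two elementary lemmas. Theorems \ref{thmB} and \ref{thmA} are proved in Sections \ref{s:B} and \ref{s:A}.

\section{Notation}\label{s:not}

Points of $\T^3$ are written $(x,z)$ with $x\in\T^2$ and $z\in[0,1)$. Functions on $\T^3$ are also viewed as functions on $\T^4$ independent of the last coordinate. We write $\|\cdot\|_p$ for the $L^p$ norm on the relevant torus. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on the fixed functions $\chi,\eta,\varphi$ below and on the order of the norm being estimated. The index $q$ is always \emph{even}, including in limits $q\to\infty$.

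\section{Construction of the vector field and initial datum}\label{s:con}

\subsection{Choice of parameters}
Fix a large even integer $N\ge6$; how large depends only on $\chi$ and $\eta$. For $n\ge N$ set
\[
h_n=2^{-n^4},\qquad \nu_n=8^nh_n^2,\qquad z_n=\tfrac14-2^{-n},\qquad
\tau_n=\begin{cases}2^{-n}&n\text{ odd},\\ 2^{-n^3}&n\text{ even}.\end{cases}
\]
The $n$-th shear will oscillate at scale $h_n$ and occupy the heights $[z_n-\tau_n,z_n]\subset[z_{n-1},z_n]$. Thus even shears are fast and odd shears are slow. Note that $\nu_n\downarrow0$ and
\begin{equation}\label{sep}
h_n\le2^{-2n^3}h_{n-1}\qquad(n>N).
\end{equation}
Let $\mathbf e_n=(1,0)$ for $n$ even and $\mathbf e_n=(0,1)$ for $n$ odd.

\subsection{Construction of the vector field}
Fix a smooth odd $\chi:\R\to[-1,1]$ with $\chi=1$ on $[1,\infty)$, and a smooth $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,-1]$ and $\eta=1$ on $[0,\infty)$. For $n>N$ define
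\[
b_n(x)=\frac{h_{n-1}}2\,\chi\Big(2^n\sin\frac{\pi x\cdot\mathbf e_n}{h_n}\Big)\mathbf e_{n-1},\qquad
\eta_n(z)=\eta\Big(\frac{z-z_n}{\tau_n}\Big),\qquad
w_n(x,z)=\eta_n'(z)\,b_n(x).
\]
The $w_n$ are smooth on $\T^3$, because $1/h_n$ is an even integer. They are supported in non-overlapping slabs inside $\{1/8<z<1/4\}$. Since $b_n$ is constant in the direction in which it points, $\diver b_n=0$ and $b_n\cdot\nabla b_n=0$. Put
\[
w=\sum_{n>N}w_n,\qquad u=\tfrac12(w,1),\qquad
U_q=\tfrac12\Big(\sum_{N<n\le q}w_n,\,1\Big),\qquad
\delta_q=\sup_{n>q}\|w_n\|_\infty .
\]
The fields $u$ and $U_q$ are divergence-free, $U_q$ is smooth, and $\|u-U_q\|_\infty\le\delta_q$.

\begin{lemma}\label{l:field}
We have $\|w\|_\infty\le1/2$ and $\delta_q^2/\nu_q\to0$. For every $\alpha\in[0,1)$,
\begin{equation}\label{sum}
\sum_{n>N}\big(\|w_n\|_{C^\alpha}+\|\partial_zw_n\|_{C^\alpha}+\nu_n\|\Delta w_n\|_{C^\alpha}\big)<\infty .
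\end{equation}
\end{lemma}

\begin{proof}
We have $\|w_n\|_\infty\lesssim h_{n-1}/\tau_n$. For the odd index $n=q+1$ this ratio is $2^{q+1}h_q$. For $n\ge q+2$ it is at most $2^{n^3-2(n-1)^3}h_{n-2}\le h_q$, by \eqref{sep}. Hence $\delta_q\lesssim2^qh_q$. This gives $\delta_q^2/\nu_q\lesssim2^{-q}$, and $\|w\|_\infty=\delta_N\le1/2$ for $N$ large.

Each $x$-derivative of $w_n$ costs a factor $\lambda_n=2^n/h_n$, and each $z$-derivative costs $\tau_n^{-1}\le2^{n^3}\le\lambda_n$. Also $\nu_n\lambda_n^2=32^n\le2^{n^3}$. Interpolating between $C^0$ and $C^1$, we find that the $n$-th term of \eqref{sum} is
\[
\lesssim4^{n^3}h_{n-1}\lambda_n^\alpha=2^{-(1-\alpha)n^4+O(n^3)}.\qedhere
\]
\end{proof}

\subsection{The stationary profile}
Define functions on $\T^2$ by
\[
\Theta_N(x)=\sqrt2\,\sin\frac{\pi x\cdot\mathbf e_N}{h_N},\qquad
\Theta_n(x)=\Theta_{n-1}(x-b_n(x))\quad(n>N).
\]
Set $\Theta(x,z)=\Theta_N(x)$ for $0\le z\le z_N$, and $\Theta(x,z)=\Theta_{n-1}(x-\eta_n(z)b_n(x))$ for $z_{n-1}\le z\le z_n$. Then $\Theta$ is smooth on $\T^2\times[0,1/4)$ and $\Theta(\cdot,z_n)=\Theta_n$. Since $b_n\cdot\nabla b_n=0$ and shears preserve area,
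\begin{equation}\label{transport}
\partial_z\Theta+w\cdot\nabla_x\Theta=0,\qquad|\Theta|\le\sqrt2,\qquad\|\Theta(\cdot,z)\|_2=1
\qquad(0\le z<1/4).
\end{equation}

\begin{proposition}\label{p:profile}
The profile has the following properties.
\begin{enumerate}
\item[(S1)] $\displaystyle\nu_q\int_0^{z_q}\|\nabla_x\Theta(\cdot,z)\|_2^2\,dz+\nu_q^2\|\nabla\Theta_q\|_2^2\to0$ as $q\to\infty$.
\item[(S2)] As $z\uparrow1/4$, $\Theta(\cdot,z)$ converges weakly in $L^2$ to a bounded function $\Theta_*$, and
\[
\Big|\int_{\T^2}(\Theta_q-\Theta_*)\psi\Big|\le\delta_q\|\nabla\psi\|_2\qquad\text{for all }\psi\in C^\infty(\T^2).
\]
\item[(S3)] $\|\Theta_*\|_2\le1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(S1) Let $G_n=2^{n^2}/h_n$, so that $\|\nabla\Theta_N\|_\infty\le G_N$. For $N$ large, the $n$-th shear multiplies Lipschitz constants by at most
\[
1+\|\nabla b_n\|_\infty\le(1+C2^n)\frac{h_{n-1}}{h_n}\le2^{2n-1}\frac{h_{n-1}}{h_n}=\frac{G_n}{G_{n-1}} .
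\]
Thus $|\nabla_x\Theta|\le G_n$ for $z\le z_n$, and $|\nabla_x\Theta|\le G_{n-1}$ for $z\le z_n-\tau_n$. By \eqref{sep},
\begin{equation}\label{hG}
h_nG_{n-1}\le2^{-n^3}.
\end{equation}
Since $q$ is even, the quantity in (S1) is at most
\[
\nu_q(G_{q-1}^2+\tau_qG_q^2)+(\nu_qG_q)^2
\le8^q\big(2^{-2q^3}+2^{2q^2-q^3}\big)+\big(8^q2^{q^2}h_q\big)^2\to0 .
\]

(S2) By \eqref{transport}, for $z_q\le z<1/4$,
\[
\Big|\frac d{dz}\int_{\T^2}\Theta\psi\,dx\Big|=\Big|\int_{\T^2}\Theta\,w\cdot\nabla\psi\,dx\Big|\le\delta_q\|\nabla\psi\|_2 .
\]
As $\Theta$ is bounded, the weak limit exists and is bounded. Integrating in $z$ gives the estimate.

(S3) Let $d_n=\|\Theta_n(\cdot+h_n\mathbf e_n)+\Theta_n\|_2$, so that $d_N=0$. Because $\chi$ is odd, $b_n(x+h_n\mathbf e_n)=-b_n(x)$. Hence
\[
\Theta_n(x+h_n\mathbf e_n)+\Theta_n(x)=\Theta_{n-1}(x+h_n\mathbf e_n+b_n(x))+\Theta_{n-1}(x-b_n(x)).
\]
By \eqref{hG}, this differs by at most $2^{-n^3}$ from
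\[
g(x)=\Theta_{n-1}(x+b_n(x))+\Theta_{n-1}(x-b_n(x)).
\]
The set where $|\sin(\pi x\cdot\mathbf e_n/h_n)|<2^{-n}$ has measure at most $2^{-n}$, and on it we use $|g|\le2\sqrt2$. Elsewhere $b_n=\pm\frac12h_{n-1}\mathbf e_{n-1}$. For either sign, $g$ agrees there with
\[
\Theta_{n-1}(\cdot+\tfrac12h_{n-1}\mathbf e_{n-1})+\Theta_{n-1}(\cdot-\tfrac12h_{n-1}\mathbf e_{n-1}),
\]
whose $L^2$ norm is $d_{n-1}$. Therefore
\[
d_n\le d_{n-1}+2^{-n^3}+2\sqrt2\cdot2^{-n/2},
\]
and $\sup_nd_n\le1$ for $N$ large. Since $h_n\to0$, both $\Theta_n$ and $\Theta_n(\cdot+h_n\mathbf e_n)$ converge weakly to $\Theta_*$. It follows that $2\|\Theta_*\|_2\le\liminf_n d_n\le1$.
\end{proof}

\subsection{The initial datum and the inviscid solution}
Extend the profile by $\Theta(\cdot,z)=\Theta_*$ for $1/4\le z<1$. Fix $\varphi\in C_c^\infty(\R)$ supported in $(0,1/8)$ with $\int\varphi^2=1$, and set
\[
\theta_\ini(x,z)=\varphi(z)\Theta_N(x),\qquad
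\theta_0(t,x,z)=\varphi(z-t/2)\,\Theta(x,z)\qquad(0\le t\le1).
\]
The datum $\theta_\ini=\theta_0(0)$ is smooth, with zero mean and unit $L^2$ norm. The factor $\varphi(z-t/2)$ stays supported in $0<z<5/8$, so the pulse never wraps around the torus. That $\theta_0$ solves the advection equation will follow from Section \ref{s:B}.

Let $\ell=1-\|\Theta_*\|_2^2$, so that $\ell\ge3/4$ by (S3). By \eqref{transport},
\begin{equation}\label{energy0}
\|\theta_0(t)\|_2^2=1-\ell\int_{1/4-t/2}^\infty\varphi(s)^2\,ds .
\end{equation}
This function is smooth and non-increasing, and it goes from $1$ at $t=0$ to $1-\ell$ at $t=1$.

\subsection{The forces for Theorem \ref{thmA}}\label{ss:forces}
For $\nu>0$ let $q(\nu)$ be the largest even $q\ge N$ with $\nu\le\nu_q$, or $N$ if there is none. Set $u_\nu=U_{q(\nu)}$, so that $u_{\nu_q}=U_q$. Define
\[
F_\nu=(u_\nu\cdot\nabla u_\nu-\nu\Delta u_\nu,\,0),\qquad F_0=(\tfrac14\partial_zw,\,0,\,0).
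\]

\begin{lemma}\label{l:force}
For every $\alpha\in[0,1)$ we have $u,F_0\in C^\alpha$, and $u_\nu\to u$, $F_\nu\to F_0$ in $C^\alpha$ as $\nu\to0$.
\end{lemma}

\begin{proof}
As $q(\nu)\to\infty$, everything but the last limit is immediate from \eqref{sum}. Since $w_n\cdot\nabla_xw_m=0$ for all $n,m$,
\[
F_\nu=\sum_{N<n\le q(\nu)}\big(\tfrac14\partial_zw_n-\tfrac\nu2\Delta w_n,\,0,\,0\big).
\]
In this sum $\nu\le\nu_n$, so
\[
\|F_\nu-F_0\|_{C^\alpha}\le\sum_{n>q(\nu)}\|\partial_zw_n\|_{C^\alpha}+\sum_{n>N}\min\{\nu,\nu_n\}\|\Delta w_n\|_{C^\alpha}.
\]
The right-hand side tends to zero by \eqref{sum} and dominated convergence.
\end{proof}

\section{Preliminaries}\label{s:pre}

\subsection{Stability for the advection--diffusion equation}
Let $V$ be a bounded divergence-free field on $\T^3$ and let $\kappa>0$. By classical theory \cite{LSU68}, the problem
\begin{equation}\label{general}
\partial_t\theta+V\cdot\nabla\theta=\kappa\Delta\theta,\qquad\theta(0)=\theta_\ini
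\end{equation}
has a unique solution in $C_tL^2_x\cap L^2_tH^1_x$. This solution lies in $H^1((0,1)\times\T^3)$ and is smooth if $V$ is. It satisfies $\|\theta(t)\|_\infty\le\|\theta_\ini\|_\infty$ and $\D_T[\theta]=\kappa\|\nabla\theta\|_2^2$. The next lemma is a form of the usual energy comparison; see for instance \cite[Section 2.1]{DEIJ22}.

\begin{lemma}\label{l:stab}
Let $\theta$ solve \eqref{general}. Let $f$ be Lipschitz on $[0,1]\times\T^3$ with $f(0)=\theta_\ini$, and suppose that
\[
\partial_tf+V\cdot\nabla f=\kappa\Delta f-\kappa\diver R
\]
in distributions, for some vector field $R\in L^2$. Then $\sup_t\|\theta(t)-f(t)\|_2^2\le\frac\kappa2\int_0^1\|R(t)\|_2^2\,dt$.
\end{lemma}

\begin{proof}
Test the equation for $E=\theta-f$ with $E$. Since $\diver V=0$,
\[
\frac12\frac d{dt}\|E\|_2^2=-\kappa\|\nabla E\|_2^2-\kappa\int_{\T^3}R\cdot\nabla E\le\frac\kappa4\|R\|_2^2 .\qedhere
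\]
\end{proof}

\subsection{Uniqueness for the advection equation}

\begin{lemma}\label{l:uniq}
For $\kappa=0$, \eqref{ADV} has exactly one bounded solution. If $V_\kappa$ are divergence-free and $V_\kappa\to u$ uniformly as $\kappa\to0$, then the solutions of \eqref{general} with $V=V_\kappa$ converge to it weakly* in $L^\infty$.
\end{lemma}

\begin{proof}
Let $\theta$ be a bounded solution with zero datum. Cut the torus along $z=1/4$, so that $u$ becomes a smooth field on $\T^2\times(1/4,5/4)$. Characteristics rise with speed $1/2$. The backward characteristic from a point with $t\le1$ and $3/4<z<5/4$ therefore reaches time zero inside this smooth region, and so $\theta=0$ a.e.\ for $3/4<z<5/4$. For $1/4\le z\le3/4$ we have $w=0$. Hence $w\theta=0$ a.e., the equation reduces to $\partial_t\theta+\frac12\partial_z\theta=0$ on the whole torus, and $\theta=0$.

The solutions of \eqref{general} with $V=V_\kappa$ are uniformly bounded, and each of their weak* limit points solves the advection equation with datum $\theta_\ini$. This gives existence and convergence.
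\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{s:B}

\subsection{Strong convergence}
Both theorems follow from the next proposition. We use $V_q=u$ for Theorem \ref{thmB} and $V_q=U_q$ for Theorem \ref{thmA}.

\begin{proposition}\label{p:main}
Let $V_q\in\{u,U_q\}$, and let $\theta^{(q)}$ solve \eqref{general} with $V=V_q$ and $\kappa=\nu_q$. Then
\[
\sup_{0\le t\le1}\|\theta^{(q)}(t)-\theta_0(t)\|_2\to0\qquad\text{as }q\to\infty.
\]
\end{proposition}

\begin{proof}
Follow the profile up to height $z_q$ and continue it by the heat flow on $\T^2$:
\[
H_q(\cdot,z)=\begin{cases}\Theta(\cdot,z)&0\le z\le z_q,\\
\mathrm e^{2\nu_q(z-z_q)\Delta_x}\Theta_q&z_q\le z<1,\end{cases}
\qquad\quad f_q(t,x,z)=\varphi(z-t/2)H_q(x,z).
\]
The function $f_q$ is Lipschitz on $[0,1]\times\T^3$, with $|f_q|\lesssim1$ and $f_q(0)=\theta_\ini$. We show that it is close to both $\theta^{(q)}$ and $\theta_0$.

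\smallskip\noindent\textbf{Step 1: $f_q$ is close to $\theta^{(q)}$.}
The operator $\partial_t+U_q\cdot\nabla$ annihilates $\varphi(z-t/2)$. Moreover $U_q=u$ below $z_q$, while $U_q=(0,0,\frac12)$ above $z_q$. By \eqref{transport} and the heat equation,
\[
\partial_tf_q+U_q\cdot\nabla f_q=\nu_q\mathbf 1_{\{z>z_q\}}\Delta_xf_q .
\]
Consequently $\partial_tf_q+V_q\cdot\nabla f_q=\nu_q\Delta f_q-\nu_q\diver R_q$ in distributions, where
\[
R_q=\big(\mathbf 1_{\{z<z_q\}}\nabla_xf_q,\ \partial_zf_q\big)-\nu_q^{-1}(V_q-U_q)f_q .
\]
Below $z_q$ we have $|\partial_zH_q|=|w\cdot\nabla_x\Theta|\le|\nabla_x\Theta|$. Above $z_q$, multiplying $\partial_zH_q=2\nu_q\Delta_xH_q$ by $\partial_zH_q$ and integrating in $x$ gives $\|\partial_zH_q\|_2^2=-\nu_q\frac d{dz}\|\nabla_xH_q\|_2^2$. Hence
\[
\int_{z_q}^1\|\partial_zH_q(\cdot,z)\|_2^2\,dz\le\nu_q\|\nabla\Theta_q\|_2^2 .
\]
The term of $\partial_zf_q$ containing $\varphi'$ is bounded, and $|V_q-U_q|\le\delta_q$. Thus, uniformly in $t$,
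\[
\nu_q\|R_q(t)\|_2^2\lesssim\nu_q+\nu_q\int_0^{z_q}\|\nabla_x\Theta(\cdot,z)\|_2^2\,dz
+\nu_q^2\|\nabla\Theta_q\|_2^2+\frac{\delta_q^2}{\nu_q}.
\]
This tends to zero by (S1) and Lemma \ref{l:field}. By Lemma \ref{l:stab}, $\sup_t\|\theta^{(q)}(t)-f_q(t)\|_2\to0$.

\smallskip\noindent\textbf{Step 2: $f_q$ is close to $\theta_0$.}
We have
\[
\sup_t\|f_q(t)-\theta_0(t)\|_2^2\lesssim\int_0^1\|H_q(\cdot,z)-\Theta(\cdot,z)\|_2^2\,dz .
\]
The integrand is at most $4$, so it suffices to show that it tends to zero for each $z\ne1/4$. If $z<1/4$, it vanishes for large $q$. If $z>1/4$, put $s_q=2\nu_q(z-z_q)$. Then $s_q\to0$, and $\delta_q^2/s_q\to0$ by Lemma \ref{l:field}. By (S2), duality and the bound $\|\nabla\mathrm e^{s\Delta_x}\psi\|_2\le s^{-1/2}\|\psi\|_2$,
\begin{align*}
\|H_q(\cdot,z)-\Theta_*\|_2
&\le\|\mathrm e^{s_q\Delta_x}(\Theta_q-\Theta_*)\|_2+\|\mathrm e^{s_q\Delta_x}\Theta_*-\Theta_*\|_2\\
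&\le\delta_qs_q^{-1/2}+\|\mathrm e^{s_q\Delta_x}\Theta_*-\Theta_*\|_2\to0 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Take $u$ and $\theta_\ini$ from Section \ref{s:con}, and $\kappa_q=\nu_q$. The regularity of $u$ is given by Lemma \ref{l:force}. By Proposition \ref{p:main}, $\theta_{\kappa_q}\to\theta_0$ in $C([0,1];L^2)$. Lemma \ref{l:uniq} then shows that $\theta_0$ is the unique bounded solution for $\kappa=0$, and that $\theta_\kappa\weak\theta_0$ as $\kappa\to0$. Its energy is given by \eqref{energy0}.

Since $\|\theta_{\kappa_q}(t)\|_2^2\to\|\theta_0(t)\|_2^2$ uniformly in $t$, the non-negative functions $\D_T[\theta_{\kappa_q}]=\kappa_q\|\nabla\theta_{\kappa_q}\|_2^2$ converge to $\D_T[\theta_0]$ in distributions, and their integrals converge to $\ell/2\ge3/8$. Being bounded in $L^1$, they also converge weakly* as measures. \qed

\section{Proof of Theorem \ref{thmA}}\label{s:A}

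\noindent\textbf{Step 1: The solutions and their limit.}
Since $\|w\|_\infty\le1/2$, we have $\|u\|_2^2\le5/16$. Let $a=(1-\|u\|_2^2)^{1/2}$, so that $a^2\ge11/16$. Take $u_\nu$ and $F_\nu$ from Subsection \ref{ss:forces}, and let $\vartheta_\nu$ solve \eqref{general} with $V=u_\nu$ and $\kappa=\nu$. Set
\[
v_\nu=(u_\nu,a\vartheta_\nu),\qquad v_{\ini,\nu}=(u_\nu,a\theta_\ini),\qquad
v_0=(u,a\theta_0),\qquad v_\ini=(u,a\theta_\ini),
\]
and $p_\nu=p_0=0$. Nothing depends on the fourth coordinate, so these fields are divergence-free. We have $\|v_\ini\|_2=1$, and Lemma \ref{l:force} gives (1).

The field $v_\nu$ is smooth and bounded uniformly in $\nu$. The first three components of \eqref{NS} hold by the definition of $F_\nu$, and the fourth is the equation for $\vartheta_\nu$. If $\tilde v$ is another smooth solution, then
\[
\frac12\frac d{dt}\|\tilde v-v_\nu\|_2^2\le\|\nabla v_\nu\|_\infty\|\tilde v-v_\nu\|_2^2,
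\]
so $\tilde v=v_\nu$, and the pressures agree as well. Lemmas \ref{l:force} and \ref{l:uniq} give $v_\nu\weak v_0$. Proposition \ref{p:main} with $V_q=U_q$ gives $v_{\nu_q}\to v_0$ in $C([0,1];L^2)$. This allows us to pass to the limit in \eqref{NS}, so $v_0$ is a weak physical solution and (2) holds.

\smallskip\noindent\textbf{Step 2: The energy.}
We have $e(t)=\frac12\|u\|_2^2+\frac{a^2}2\|\theta_0(t)\|_2^2$. By \eqref{energy0}, this is smooth and non-increasing, with
\[
e(0)-e(1)=\frac{a^2\ell}2\ge\frac{33}{128}>\frac14 .
\]
Both $w$ and $\partial_zw$ are continuous by \eqref{sum}, so $\int_{\T^4}F_0\cdot v_0(t)=\frac1{16}\int_{\T^3}\partial_z|w|^2=0$. This proves (3).

\smallskip\noindent\textbf{Step 3: The dissipation measure.}
By the energy balance for smooth solutions and the previous steps,
\[
\nu_q\int_0^1\!\int_{\T^4}|\nabla v_{\nu_q}|^2
=\frac12\|v_{\ini,\nu_q}\|_2^2-\frac12\|v_{\nu_q}(1)\|_2^2+\int_0^1\!\int_{\T^4}F_{\nu_q}\cdot v_{\nu_q}
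\ \longrightarrow\ e(0)-e(1).
\]
This proves \eqref{AD} and bounds $\nu_q|\nabla v_{\nu_q}|^2$ in $L^1$. The fields $v_{\nu_q}$ are uniformly bounded and converge in $L^2$, hence in $L^3$. Passing to the limit in \eqref{DR}, where $\D[v_{\nu_q}]=0$, we obtain $\nu_q|\nabla v_{\nu_q}|^2\to\D[v_0]$ in distributions. By the $L^1$ bound, $\mu=\D[v_0]$ is a non-negative measure and the convergence is weak*. Finally, testing \eqref{DR} for $\nu=0$ with functions of $t$ alone gives $\mu_T=-e'(t)\,dt$, because the force does no work. Hence $\|\mu\|_{TV}=e(0)-e(1)>1/4$, and (4) holds. \qed

\end{document}
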